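\documentclass[reqno,12pt]{amsart}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumerate}

\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hg}{\mathcal{H}_g}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\w}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Ginzburg--Landau vortices with tangential anchoring]{A short proof of the vortex theorems for the 2D Ginzburg--Landau energy with tangential anchoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alama, Bronsard and van Brussel proved that Ginzburg--Landau minimizers with strong or weak tangential anchoring converge away from finitely many defects, each of degree or boundary index one, and that sufficiently weak anchoring places all defects on the boundary. We give a short, self-contained proof that treats both anchorings at once. The defects are located and counted from the energy bound alone, with no gradient estimate, Pohozaev identity or $\eta$-compactness.
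\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the defects of a planar nematic liquid crystal whose director should line up with a prescribed line field on the boundary. Prompted by the boundary defects that Volovik and Lavrentovich \cite{VL} observed in nematic droplets, Alama, Bronsard and van Brussel \cite{ABvB} studied two Ginzburg--Landau models of this situation and described the singular limit of their minimizers. Our purpose is to give a simpler proof of their main results, Theorems \ref{thm:strong} and \ref{thm:weak} below.

Let $\Omega\subset\mathbb{R}^2\cong\mathbb{C}$ be bounded and simply connected, with boundary $\Gamma$ of class $C^{3,\alpha}$. Fix $g\in C^{3,\alpha}(\Gamma;\mathbb{S}^1)$ with
\[
\D:=\deg(g;\Gamma)\geq 1,
\]
and write $u_\perp:=\langle u,g^\perp\rangle$ on $\Gamma$, where $g^\perp=ig$. For $\e>0$ and $s\in(0,1]$ put
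\[
E_\e(u):=\int_\Omega\Big(\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\e^2}\Big),
\qquad
E_\e^{g,s}(u):=E_\e(u)+\frac{1}{2\e^s}\int_\Gamma u_\perp^2 .
\]
The \emph{strong tangential problem} imposes the alignment as a constraint,
\begin{equation}\label{strong}
\min\{E_\e(u):u\in\Hg\},\qquad \Hg:=\{u\in H^1(\Omega;\mathbb{R}^2):u_\perp=0\text{ on }\Gamma\},
\end{equation}
and the \emph{weak tangential problem} imposes it by a penalty,
\begin{equation}\label{weak}
\min\{E_\e^{g,s}(u):u\in H^1(\Omega;\mathbb{R}^2)\}.
\end{equation}

An interior defect is measured by its degree, and a boundary defect by the \emph{boundary index} of \cite{ABvB}. To define the latter, let $u$ be continuous and $\mathbb{S}^1$-valued in a punctured neighbourhood of $q\in\Gamma$ in $\Ob$, with $u_\perp=0$ on $\Gamma$. Then $u^2=g^2$ on $\Gamma$, so $u^2$ extends continuously along $\Gamma$ through $q$. The boundary index of $u$ at $q$ is the degree of $u^2$ on the boundary of a small half-disc centered at $q$.

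\begin{thm}[Strong tangential case, \cite{ABvB}]\label{thm:strong}
Let $u_\e$ solve \eqref{strong} for a sequence $\e\to0$. There are a subsequence $\e_n$, a finite set $\Sigma\subset\Ob$ and a harmonic map $u_0\in H^1_{loc}(\Ob\setminus\Sigma;\mathbb{S}^1)$ such that
\[
u_{\e_n}\w u_0\quad\text{weakly in }H^1_{loc}(\Ob\setminus\Sigma;\mathbb{R}^2).
\]
At each point of $\Sigma$ the degree, or the boundary index, of $u_0$ is one, and
\begin{equation}\label{count}
2|\Sigma\cap\Omega|+|\Sigma\cap\Gamma|=2\D .
\end{equation}
In particular, if $\D=1$ then $\Sigma$ is either one interior point or two boundary points.
\end{thm}

\begin{thm}[Weak tangential case, \cite{ABvB}]\label{thm:weak}
For every $s\in(0,1]$ the same conclusions hold for solutions of \eqref{weak}. If $s<1$, then $\Sigma$ consists of $2\D$ points, all on $\Gamma$.
\end{thm}

In \cite{ABvB} the space containing $u_0$ is written $H^1(\Ob\setminus\Sigma;\mathbb{S}^1)$. It has to be read locally, since each defect carries infinite Dirichlet energy.

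The proof in \cite{ABvB} follows Bethuel, Brezis and H\'elein \cite{BBH} and Struwe \cite{Str}. For each of the two Euler--Lagrange systems it establishes a maximum principle, a gradient bound by blow-up, a Pohozaev estimate and an $\eta$-compactness theorem. These confine the bad set to a bounded number of small balls. The energy is then estimated on annuli and half-annuli, and the lower bound is completed by a vortex ball construction quoted from Alama, Bronsard and Golovaty \cite[Lemma 7.1]{ABG}.

We show that a suitable ball construction needs none of this preparation, and we prove it in full. Three choices keep it short. First, we regard $\Ob$ conformally as a hemisphere, so that $\Gamma$ is a geodesic and balls centered on it are exact half-discs. Second, we define the \emph{size} of a ball to be its radius if it is centered on $\Gamma$, and twice its radius otherwise. Total size is then conserved in every collision, including that of an interior ball with $\Gamma$. Third, we start from a Vitali covering of the bad set, and never need to know how many balls it has. The construction applies to an arbitrary $C^1$ map. The strong problem is therefore handled together with the case $s=1$ of the weak one, and the regularity of minimizers plays no role.

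The ball method is due to Jerrard \cite{Jer} and Sandier \cite{San}. Our growth rule, and the form of the inequality it preserves, are Jerrard's; see also \cite{JS}. For Dirichlet data it is well known that the method yields compactness from energy bounds alone \cite{Jer,San,AP}. The boundary index and its additivity come from \cite{ABvB}, and excluding higher multiplicities through the sum of the squared degrees goes back to \cite{BBH}.

Our definition of size is suggested by reflection across $\Gamma$, although we never reflect. For fields exactly tangent to $\Gamma$, reflection was used by Ignat and Otto \cite{IO}, who locate the energy up to an error $O(\ln|\ln\e|)$, and by Alama, Bronsard and Colinet \cite{ABC}, who find the $\Gamma$-limit at order $|\ln\e|$. The theorems above require an error $O(1)$. Weak anchoring to the tangent field was analyzed by Moser \cite{Mos}, Kurzke \cite{Kur}, and Ignat and Kurzke \cite{IK}. The last of these papers also flattens the boundary conformally, in a regime where interior vortices are too expensive to occur. The recent extension of Theorem \ref{thm:strong} to anisotropic energies \cite{BCSvB} again goes through gradient bounds and $\eta$-compactness.

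Section \ref{sec:prelim} gives the upper bound and introduces the spherical metric. Section \ref{sec:cover} shows how to cover the bad set and how to merge balls. Section \ref{sec:wind} bounds the energy on a single circle or half-circle by the winding along it. Section \ref{sec:lower} proves the lower bound and the two theorems.

\section{Preliminary Facts and the Upper Bound}\label{sec:prelim}

In the strong case we set $s=1$. Since $E_\e=E_\e^{g,1}$ on $\Hg$, the energy of a minimizer is then $E_\e^{g,s}(u_\e)$ in both problems. Throughout, $0<\e<1$ and
\[
\delta:=\e^s\geq\e .
\]
The letter $C$ denotes constants depending only on $\Omega$, $g$ and $s$. We fix a conformal map $z$ of $\Omega$ onto the unit disc. By the Kellogg--Warschawski theorem \cite[Theorem 3.5]{Pom}, it extends to a $C^1$ diffeomorphism between the closures.

\begin{prop}\label{prop:upper}
There is a constant $C_0$ such that solutions of \eqref{strong} and of \eqref{weak} satisfy $E_\e^{g,s}(u_\e)\leq\pi\D|\ln\delta|+C_0$.
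\end{prop}

\begin{proof}
Write $g=z^{\D}e^{i\varphi}$ on $\Gamma$ with $\varphi\in C^1(\Ob;\mathbb{R})$, and let $P:=1-z^{2\D}$. The zeros of $P$ are simple, $\operatorname{Re}P\geq0$, and $ie^{i\varphi}P=2\operatorname{Im}(z^{\D})\,g$ on $\Gamma$. We use the test function
\[
v:=\frac{ie^{i\varphi}Q}{\max\{|Q|,\delta\}},\qquad
Q:=\begin{cases}P&\text{in the strong case,}\\ P+\delta&\text{in the weak case.}\end{cases}
\]
In the strong case $v\in\Hg$. The set $\{|Q|<\delta\}$ has area at most $C\e^2$, and the energy density on it is at most $C\e^{-2}$. In the weak case this set is empty, and
\[
\int_\Gamma v_\perp^2\leq\int_\Gamma\frac{\delta^2}{|P|^2+\delta^2}\leq C\delta .
\]
On $\{|Q|\geq\delta\}$ we have $|v|=1$ and $|\nabla v|\leq|Q'/Q|+C$, where $|Q'/Q|\leq C/|P|\in L^1(\Omega)$. The holomorphic function $Q$ takes each value at most $2\D$ times, so in both cases
\[
E_\e^{g,s}(v)-C\leq\frac12\int_{\{|Q|\geq\delta\}}\Big|\frac{Q'}{Q}\Big|^2
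\leq\D\int_{\{\delta\leq|\zeta|\leq3,\ \operatorname{Re}\zeta\geq0\}}\frac{1}{|\zeta|^2}
=\pi\D\ln\frac3\delta .\qedhere
\]
\end{proof}

From now on, distances, gradients and integrals refer to the metric $2|dz|/(1+|z|^2)$. It makes $\Ob$ a closed unit hemisphere with equator $\Gamma$. This metric is comparable to the Euclidean one and has the same Dirichlet integral. Hence, for a suitable $c_0=c_0(\Omega)>0$, the measure
\[
\mu(U)=\mu_{u,\e}(U):=\int_U\Big(\frac12|\nabla u|^2+\frac{c_0}{\e^2}(1-|u|)^2\Big)+\frac{c_0}{\delta}\int_{U\cap\Gamma}u_\perp^2,\qquad U\subset\Ob,
\]
satisfies $\mu(\Ob)\leq E_\e^{g,s}(u)$ for all $u\in H^1(\Omega;\mathbb{R}^2)$.

A \emph{ball} is a set $B=B_r(x)=\{y\in\Ob:\dist(x,y)<r\}$ with $x\in\Ob$, and $\partial B$ stands for $\{y\in\Ob:\dist(x,y)=r\}$. We call $B$ an \emph{interior ball} if $x\in\Omega$ and a \emph{boundary ball} if $x\in\Gamma$. To the point $x$, and to every ball centered there, we attach a weight $\kappa$ and a core length $\xi$:
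\[
(\kappa,\xi):=\begin{cases}(2,\e)&\text{if }x\in\Omega,\\(1,\delta)&\text{if }x\in\Gamma.\end{cases}
\]
The \emph{size} of $B$ is $\ell(B):=\kappa r$. A ball of radius $r<1$ is \emph{regular} if it is a boundary ball or if its closure misses $\Gamma$. In that case $\partial B$ is a half-circle or a circle, and
\begin{equation}\label{length}
\operatorname{length}(\partial B)=\pi\kappa\sin r\leq\pi\ell(B).
\end{equation}
A finite family of regular balls with pairwise disjoint closures is called \emph{separated}.

\section{Covering the Bad Set}\label{sec:cover}

Until the proof of the theorems, $u$ is an arbitrary map in $C^1(\Ob;\mathbb{R}^2)$. Its \emph{bad set} is the compact set
\[
K:=\{x\in\Ob:|u(x)|\leq\tfrac12\}\cup\{x\in\Gamma:|u_\perp(x)|\geq\tfrac14\}.
\]
By a \emph{covering} we always mean a separated family whose union contains $K$. Since balls are open, every ball $B$ of a covering has $\partial B\cap K=\varnothing$.

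The first lemma rests on the classical argument behind Morrey's Dirichlet growth theorem.

\begin{lem}\label{lem:bad}
There are $c_1,\e_0>0$, independent of $u$, such that for $\e<\e_0$ every $x\in K$ is the center of a ball $B$ with $\mu(B)\geq c_1\ell(B)/\xi(B)$.
\end{lem}

\begin{proof}
Write $B_r=B_r(x)$ and $\xi=\xi(x)$, and let $u_r$ be the mean of $u$ over $B_r$. For $r\leq1$ the Poincar\'e and trace inequalities give
\begin{equation}\label{poincare}
\fint_{B_r}|u-u_r|^2\leq C\mu(B_r),\qquad \fint_{B_r\cap\Gamma}|u-u_r|^2\leq C\mu(B_r)\quad\text{if }x\in\Gamma .
\end{equation}
The constants are uniform because central projection onto the tangent plane at $x$ maps $B_r$, with bounded distortion, onto a convex set lying between a half-disc and a disc of radius $\tan r$.

Suppose that no ball centered at $x$ has the stated property. Then $\mu(B_r)\leq2c_1r/\xi$ for all $r\leq\xi$, and \eqref{poincare} yields $|u_r-u_{r/2}|\leq C\sqrt{c_1r/\xi}$, with $C$ independent of $c_1$. Summing over $r=2^{-k}\xi$, $k\geq0$, we get $|u(x)-u_\xi|\leq C\sqrt{c_1}$. Since $\mu(B_\xi)\leq2c_1$ and $\e\leq\xi$, it follows that
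\[
(1-|u(x)|)^2\leq2\fint_{B_\xi}\big(|u-u(x)|^2+(1-|u|)^2\big)\leq Cc_1 .
\]
Thus $\frac12<|u(x)|<2$ if $c_1$ is small. If $x\in\Gamma$, then $\xi=\delta$, and in the same way
\[
u_\perp(x)^2\leq C\fint_{B_\delta\cap\Gamma}\big(|u-u(x)|^2+u_\perp^2+|g-g(x)|^2\big)\leq C(c_1+\delta^2).
\]
For small $c_1$ and $\e_0$ we conclude that $x\notin K$.
\end{proof}

The second lemma is the reason for our choice of metric and of size.

\begin{lem}[Merging]\label{lem:merge}
Let $\B$ be a finite family of balls of total size less than $1$. There are a separated family $\B'$ and a partition of $\B$ into groups $G(B')$, $B'\in\B'$, such that
\[
\ell(B')=\sum_{B\in G(B')}\ell(B),\qquad\text{and}\qquad B\subset B',\ \ \xi(B)\leq\xi(B')\quad\text{for all }B\in G(B').
\]
If $\B$ is not separated, then $\sum_{\B'}\kappa<\sum_{\B}\kappa$.
\end{lem}

\begin{proof}
Apply the following moves for as long as one of them is available.
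\begin{enumerate}[(a)]
\item If the closure of an interior ball $B_r(x)$ contains a point $y\in\Gamma$, replace the ball by $B_{2r}(y)$.
\item If the closures of an interior ball $B_r(x)$ and a boundary ball $B_\rho(y)$ meet, replace the two by $B_{2r+\rho}(y)$.
\item If the closures of two balls $B_r(x)$ and $B_\rho(y)$ of the same type meet, replace the two by $B_{r+\rho}(p)$, where $p$ lies on the shortest geodesic from $x$ to $y$, with $\dist(p,x)\leq\rho$ and $\dist(p,y)\leq r$.
\end{enumerate}
In (c) the type is unchanged, because $\Omega$ is geodesically convex and $\Gamma$ is a great circle. In each move the new ball contains the balls it replaces, its size is the sum of theirs, and its core length is at least theirs. Each move also lowers the integer $\sum\kappa$. So the process stops, and the family is then separated.
\end{proof}

\section{Defect Windings and Their Cost}\label{sec:wind}

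Following \cite[Section 4]{ABvB}, we count windings by squaring. On the closure of $\Gamma\setminus K$ we have $|u|\geq\frac12$ and $|u_\perp|\leq\frac14$. There we can write $(u/|u|)^2=g^2e^{2i\theta}$ with $\theta$ continuous and $|\theta|\leq\pi/6$. Since $|\sin\theta|=|u_\perp|/|u|$, we have $|\theta|\leq\pi|u_\perp|$ on this set. Extend $\theta$ to a continuous real function on $\Gamma$ and put
\[
w:=(u/|u|)^2\ \text{ on }\Ob\setminus K,\qquad w:=g^2e^{2i\theta}\ \text{ on }\Gamma .
\]
Let $B$ be a regular ball with $\partial B\cap K=\varnothing$. Then $w$ is continuous on the positively oriented closed curve $\gamma_B:=\partial B\cup(B\cap\Gamma)$, and we define the \emph{charge} of $B$ by
\[
m(B):=\deg(w;\gamma_B).
\]
For an interior ball, $m(B)$ is twice the degree of $u$ on $\partial B$. For a boundary ball it is the boundary index, and if $B\cap\Gamma$ runs from $x^-$ to $x^+$, then
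\begin{equation}\label{index}
\pi m(B)=\int_{\partial B}d\arg u+\int_{B\cap\Gamma}d\arg g+\theta(x^+)-\theta(x^-).
\end{equation}
In both cases $m(B)$ is a multiple of $\kappa(B)$, and
\begin{equation}\label{turn}
\pi|m(B)|\leq\int_{\partial B}\frac{|\nabla u|}{|u|}+\pi\sum_{\partial B\cap\Gamma}|u_\perp|+C\ell(B).
\end{equation}

\begin{lem}\label{lem:add}
Every covering $\B$ satisfies $\sum_{B\in\B}m(B)=2\D$. If each ball of $\B$ is contained in a ball of another covering $\B'$, then
\[
m(B')=\sum_{B\in\B,\ B\subset B'}m(B)\qquad\text{for all }B'\in\B'.
\]
\end{lem}

\begin{proof}
Shrinking the balls of $\B$ slightly changes no charge, so we may assume that their closures lie in balls of $\B'$. The closure of $B'\setminus\bigcup_{\B}B$ misses $K$, so $w$ has total degree zero on the boundary of this region. That boundary is the cycle $\gamma_{B'}-\sum_{B\subset B'}\gamma_B$, which proves the second claim. The first follows in the same way with $\Ob$ in place of $B'$, because $\deg(w;\Gamma)=\deg(g^2;\Gamma)=2\D$.
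\end{proof}

The definition of the charge, inequality \eqref{turn} and Lemma \ref{lem:add} apply equally when $K$ is a finite set and $u\in C^1(\Ob\setminus K;\mathbb{S}^1)$ has $u_\perp=0$ on $\Gamma\setminus K$. One simply takes $\theta=0$. We shall use this for the limit map.

We now bound the energy gained by enlarging a charged ball. For a large constant $A$, set
\[
\lambda_\xi(t):=\frac\pi2\left(\frac{1-At}{\sqrt t+A\sqrt\xi}\right)^2,\qquad0\leq t\leq\frac1A .
\]

\begin{lem}\label{lem:circle}
The following holds if $A$ is large enough, independently of $u$ and $\e$. Let $B=B_r(x)$ be a regular ball with $\partial B\cap K=\varnothing$, and suppose that $\ell(B)=t|m(B)|$ for some $t\in(0,1/A]$. Then
\[
h:=\frac1{\kappa(B)}\,\frac{d}{dr}\mu(B_r(x))\geq\lambda_{\xi(B)}(t).
\]
\end{lem}

\begin{proof}
For $A\geq2$ we have $\lambda_\xi\leq1/\xi$, so we may assume $\xi h\leq1$. In geodesic polar coordinates about $x$,
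\[
\kappa h=\int_{\partial B}\Big(\frac12|\nabla u|^2+\frac{c_0}{\e^2}(1-|u|)^2\Big)+\frac{c_0}{\delta}\sum_{\partial B\cap\Gamma}u_\perp^2 .
\]
The sum is empty unless $B$ is a boundary ball, so $\sum|u_\perp|\leq C\sqrt{\xi h}$. On $\partial B$ we have $1/|u|\leq1+2\big|1-|u|\big|$. By Cauchy--Schwarz and \eqref{length},
\[
\int_{\partial B}\frac{|\nabla u|}{|u|}\leq\sqrt{2\kappa h}\,\big(\sqrt{\pi\ell}+C\e\sqrt h\big)\leq\sqrt{2\pi\kappa\ell h}+C\sqrt{\xi h},
\]
where we used $\e h\leq\xi h\leq\sqrt{\xi h}$. Insert these bounds in \eqref{turn} and divide by $|m|$. Since $\ell=t|m|$ and $|m|\geq\kappa\geq1$, we obtain
\[
\pi\leq\sqrt{2\pi th}+C\sqrt{\xi h}+Ct .
\]
For $A\geq C$ this implies $1-At\leq\sqrt{2h/\pi}\,(\sqrt t+A\sqrt\xi)$, which is the claim.
\end{proof}

Fix such an $A$, large enough that also $3\pi/(2A^2)\leq c_1$. Let
\[
\Lambda_\xi(t):=\frac1t\int_0^t\lambda_\xi(\tau)\,d\tau,\qquad\Lambda_\xi(0):=\lambda_\xi(0)\leq\frac{c_1}{3\xi}.
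\]
Like $\lambda_\xi(t)$, this mean is continuous and decreases in both $t$ and $\xi$. For $a,b\geq0$ we have $\big(\frac{1-a}{1+b}\big)^2\geq2\,\frac{1-a}{1+b}-1\geq1-2a-2b$. Hence
\[
\lambda_\xi(\tau)\geq\frac{\pi}{2\tau}\Big(1-2A\tau-2A\sqrt{\xi/\tau}\Big),
\]
and integrating from $\xi$ to $t$ gives
\begin{equation}\label{log}
t\Lambda_\xi(t)\geq\frac\pi2\ln\frac t\xi-C\qquad\text{for }\xi\leq t\leq\frac1A .
\end{equation}

\section{The Lower Bound and Convergence of Minimizers}\label{sec:lower}

We now let the balls grow, using Jerrard's rule \cite{Jer}: only the balls with the smallest ratio of size to absolute charge expand.

\begin{prop}\label{prop:balls}
Let $\e<\e_0$ and $0<\sigma\leq1/A$, and suppose that $\mu(\Ob)<\Lambda_\delta(\sigma)$. Then for $t=\sigma$ there is a covering all of whose balls satisfy
\begin{align}
t\,|m(B)|&\leq\ell(B),\label{inv1}\\
\ell(B)\,\Lambda_{\xi(B)}(t)&\leq\mu(B).\label{inv2}
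\end{align}
\end{prop}

\begin{proof}
We construct such a covering for $t=0$ and then increase $t$. Note that
\begin{equation}\label{small}
\Lambda_\e(t)\geq\Lambda_\delta(t)>\mu(\Ob)\qquad\text{for }0\leq t\leq\sigma .
\end{equation}

\smallskip\noindent\underline{Start}.
Cover $K$ by finitely many balls from Lemma \ref{lem:bad}. By Vitali's lemma, there are disjoint balls $B_i$ among them such that the concentric balls $3B_i$ of triple radius cover $K$. By the choice of $A$,
\[
\ell(3B_i)\,\Lambda_{\xi(B_i)}(0)\leq\mu(B_i).
\]
In view of \eqref{small}, the balls $3B_i$ have total size less than $1$, and Lemma \ref{lem:merge} merges them into a covering. For a ball $B'$ of this covering, summing over its group gives
\begin{equation}\label{sum}
\ell(B')\,\Lambda_{\xi(B')}(0)\leq\sum\ell(3B_i)\,\Lambda_{\xi(B_i)}(0)\leq\sum\mu(B_i)\leq\mu(B').
\end{equation}
This is \eqref{inv2} for $t=0$, and \eqref{inv1} is trivial.

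\smallskip\noindent\underline{Growth}.
Let $\B$ be a covering that satisfies \eqref{inv1} and \eqref{inv2} at a time $t_0<\sigma$. For $B\in\B$ and $t\in[t_0,\sigma]$, let $B(t)$ be the concentric ball of size
\[
\max\{\ell(B),\,t|m(B)|\},
\]
so that $B(t_0)=B$. As long as the balls $B(t)$ are separated, they form a covering and keep their charges, so \eqref{inv1} holds. While a ball is at rest, \eqref{inv2} persists because $\Lambda_\xi$ decreases. While it grows, \eqref{inv2} persists because Lemma \ref{lem:circle} gives
\[
\frac{d}{dt}\mu(B(t))\geq|m(B)|\,\lambda_\xi(t)=\frac{d}{dt}\Big(\ell(B(t))\,\Lambda_\xi(t)\Big).
\]
If the balls are still separated at $t=\sigma$, we are done.

\smallskip\noindent\underline{Collision}.
Otherwise let $t_1\in(t_0,\sigma]$ be the first time at which they are not separated. The open balls $B(t_1)$ are still disjoint, and they satisfy \eqref{inv2} by continuity. By \eqref{small} their total size is less than $1$, so Lemma \ref{lem:merge} merges them into a covering $\B'$. Each $B'\in\B'$ satisfies \eqref{inv2} at time $t_1$, by the same summation as in \eqref{sum}. It also satisfies \eqref{inv1}, since Lemma \ref{lem:add}, applied to $\B$ and $\B'$, gives
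\[
t_1|m(B')|\leq\sum_{B\subset B'}t_1|m(B)|\leq\sum_{B\subset B'}\ell(B(t_1))=\ell(B').
\]
If $t_1<\sigma$ we resume the growth from $\B'$. Every collision lowers $\sum\kappa$, so we reach $t=\sigma$ after finitely many of them.
\end{proof}

We compare this with the upper bound. Put $N:=2\D+1$.

\begin{cor}\label{cor:balls}
Let $0<\sigma\leq\min\{1/A,1/N\}$, and let $\e$ be small enough, depending on $\sigma$. If $\mu(\Ob)\leq\pi\D|\ln\delta|+C_0+1$, then there is a nonempty family $\B$ of balls of radius less than $N\sigma$ such that:
\begin{enumerate}[(i)]
\item $\sum_{B\in\B}\kappa(B)\leq2\D$, and $\mu(B)\geq|\ln\delta|$ for each $B\in\B$;
\item $\mu\big(\Ob\setminus\bigcup_{\B}B\big)\leq\pi\D|\ln\sigma|+C$;
\item if $s<1$, then $\B$ contains only boundary balls.
\end{enumerate}
\end{cor}

\begin{proof}
For small $\e$, \eqref{log} gives $\mu(\Ob)<N\sigma\Lambda_\delta(\sigma)\leq\Lambda_\delta(\sigma)$. So Proposition \ref{prop:balls} applies, and its covering satisfies
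\[
\sigma\sum|m(B)|\leq\sum\ell(B)\leq\frac{\mu(\Ob)}{\Lambda_\delta(\sigma)}<N\sigma .
\]
The charges are integers with sum $2\D=N-1$, so $\sum|m(B)|=2\D$. Let $\B$ consist of the balls of nonzero charge. Each of them has $\kappa(B)\leq|m(B)|$ and, by \eqref{inv1}, \eqref{inv2} and \eqref{log},
\[
\mu(B)\geq|m(B)|\Big(\frac\pi2\ln\frac{\sigma}{\xi(B)}-C\Big).
\]
This proves (i) for small $\e$. Subtracting these inequalities from the bound on $\mu(\Ob)$, we find
\[
\mu\Big(\Ob\setminus\bigcup_{\B}B\Big)+\frac\pi2\sum_{B\in\B}|m(B)|\ln\frac{\delta}{\xi(B)}\leq\pi\D|\ln\sigma|+C .
\]
All terms on the left are nonnegative, which proves (ii). An interior ball contributes at least $\pi(1-s)|\ln\e|$ to the left side, which proves (iii) for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:strong} and \ref{thm:weak}]
For fixed $\e$, the mass $\mu_{u,\e}(\Ob)$ depends continuously on $u\in H^1$. By Proposition \ref{prop:upper} and density, there are $v_n\in C^1(\Ob;\mathbb{R}^2)$ with $\|v_n-u_{\e_n}\|_{H^1}\to0$ whose measures $\mu_n:=\mu_{v_n,\e_n}$ satisfy the hypothesis of Corollary \ref{cor:balls}. No boundary condition is required of $v_n$. Along a subsequence, $\mu_n/|\ln\delta_n|$ converges weakly-$*$ to a finite measure on $\Ob$. Let $\Sigma$ be its support.

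\smallskip\noindent\underline{The singular set}.
Fix a small $\sigma$ and put $R:=(2N+1)\sigma$. For large $n$, let $\B_n$ be the family that Corollary \ref{cor:balls} provides for $v_n$. The compact set $\{\dist(\cdot,\Sigma)\geq\sigma\}$ has $\mu_n$-measure $o(|\ln\delta_n|)$, so by (i) it contains no ball of $\B_n$ when $n$ is large. All these balls therefore lie in $\{\dist(\cdot,\Sigma)<R\}$, and (ii) gives
\begin{equation}\label{outside}
\limsup_{n\to\infty}\mu_n\big(\{\dist(\cdot,\Sigma)\geq R\}\big)\leq\pi\D|\ln R|+C\qquad\text{for all small }R .
\end{equation}

Next, take finitely many points $a\in\Sigma$. Choose $\sigma$ so small that the balls $B_R(a)$ are separated. Since $\mu_n(B_\sigma(a))\to\infty$, (ii) shows that for large $n$ each $B_\sigma(a)$ meets a ball of $\B_n$, which then lies in $B_R(a)$. Distinct points thus receive distinct balls, and interior points receive interior balls. By (i), $\Sigma$ is finite and
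\begin{equation}\label{S0}
\sum_{a\in\Sigma}\kappa(a)\leq2\D .
\end{equation}
By (iii), $\Sigma\subset\Gamma$ if $s<1$.

\smallskip\noindent\underline{The limit map}.
By \eqref{outside} and a diagonal argument, a subsequence of $v_n$, and hence of $u_{\e_n}$, converges weakly in $H^1_{loc}(\Ob\setminus\Sigma)$ to a map $u_0$. The two penalty terms in $\mu_n$ force $|u_0|=1$ in $\Omega$ and $(u_0)_\perp=0$ on $\Gamma$. Comparing $u_\e$ with $e^{it\zeta}u_\e$, for $\zeta\in C_c^\infty(\Omega\setminus\Sigma;\mathbb{R})$, gives
\[
\int_\Omega\langle iu_\e,\nabla u_\e\rangle\cdot\nabla\zeta=0,
\]
and this identity passes to $u_0$ by Rellich's theorem.

We use two standard facts, both found in \cite{BBM}. An $H^1$ map from a disc, or from a bi-Lipschitz image of a disc, into $\mathbb{S}^1$ has the form $e^{i\psi}$ with $\psi\in H^1$. An integer-valued $H^{1/2}$ function on an interval is constant. On a regular ball whose closure misses $\Sigma$ we therefore have $u_0=e^{i\psi}$, and the identity above says that $\psi$ is harmonic. So $u_0$ is a harmonic map. If the ball is centered on $\Gamma$, the trace of $\psi-\arg g$ takes values in $\pi\mathbb{Z}$ and is thus constant. Hence $\psi$ has $C^{3,\alpha}$ Dirichlet data there, and $u_0\in C^1(\Ob\setminus\Sigma;\mathbb{S}^1)$.

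\smallskip\noindent\underline{The multiplicities}.
Let $d_a$ be the degree or boundary index of $u_0$ at $a\in\Sigma$. Small balls centered at $a$ have charge $\kappa(a)d_a$ for $u_0$, so Lemma \ref{lem:add} gives
\begin{equation}\label{S1}
\sum_{a\in\Sigma}\kappa(a)\,d_a=2\D .
\end{equation}
By \eqref{turn}, \eqref{length} and Cauchy--Schwarz, for $r$ smaller than some $r_0>0$,
\[
\frac12\int_{\partial B_r(a)}|\nabla u_0|^2\geq\frac{\big(\pi\kappa(a)|d_a|-Cr\big)_+^2}{2\pi\kappa(a)r}\geq\frac{\pi\kappa(a)d_a^2}{2r}-C|d_a| .
\]
Integrate over $R<r<r_0$ and sum over $a$. By \eqref{outside} and weak lower semicontinuity, the result is at most $\pi\D|\ln R|+C$. Dividing by $|\ln R|$ and letting $R\to0$, we obtain
\begin{equation}\label{S2}
\sum_{a\in\Sigma}\kappa(a)\,d_a^2\leq2\D .
\end{equation}
Together, \eqref{S2}, \eqref{S1} and \eqref{S0} give
\[
\sum_{a\in\Sigma}\kappa(a)\,(d_a-1)^2\leq2\D-4\D+2\D=0 .
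\]
Hence every $d_a$ equals one, and \eqref{S1} becomes \eqref{count}. When $s<1$ we have seen that $\Sigma\subset\Gamma$, so $|\Sigma|=2\D$.
\end{proof}

\begin{rem}
In the course of the proof in \cite{ABvB}, degrees and indices are read from $u_{\e_n}$ on small circles and half-circles rather than from $u_0$. The integers are the same. Indeed, by \eqref{outside} and Fatou's lemma, given any subsequence, for almost every small $r$ a further subsequence is bounded in $H^1(\partial B_r(a))$ and converges uniformly there to $u_0$. Its degree, or its index \eqref{index}, on $\partial B_r(a)$ is then eventually defined and equal to $d_a=1$.
\end{rem}

\begin{thebibliography}{BCSvB25}

\bibitem[ABC23]{ABC}
Stan Alama, Lia Bronsard, and Andrew Colinet.
\newblock $\Gamma$-convergence of the Ginzburg--Landau functional with tangential boundary conditions.
\newblock arXiv:2305.05815, 2023.

\bibitem[ABG20]{ABG}
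Stan Alama, Lia Bronsard, and Dmitry Golovaty.
\newblock Thin film liquid crystals with oblique anchoring and boojums.
\newblock {\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 37:817--853, 2020.

\bibitem[ABvB23]{ABvB}
Stan Alama, Lia Bronsard, and Lee van Brussel.
\newblock On minimizers of the 2D Ginzburg--Landau energy with tangential anchoring.
\newblock {\em Nonlinear Anal.}, 232:113276, 2023. arXiv:2301.05361.

\bibitem[AP14]{AP}
Roberto Alicandro and Marcello Ponsiglione.
\newblock Ginzburg--Landau functionals and renormalized energy: a revised $\Gamma$-convergence approach.
\newblock {\em J. Funct. Anal.}, 266:4890--4907, 2014.

\bibitem[BBH94]{BBH}
Fabrice Bethuel, Ha\"{\i}m Brezis, and Fr\'ed\'eric H\'elein.
\newblock {\em Ginzburg--Landau Vortices}.
\newblock Birkh\"auser, 1994.

\bibitem[BBM00]{BBM}
Jean Bourgain, Ha\"{\i}m Brezis, and Petru Mironescu.
\newblock Lifting in Sobolev spaces.
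\newblock {\em J. Anal. Math.}, 80:37--86, 2000.

\bibitem[BCSvB25]{BCSvB}
Lia Bronsard, Andrew Colinet, Dominik Stantejsky, and Lee van Brussel.
\newblock A priori estimates and $\eta$-compactness for anisotropic Ginzburg--Landau minimizers with tangential anchoring.
\newblock arXiv:2511.04672, 2025.

\bibitem[IK21]{IK}
Radu Ignat and Matthias Kurzke.
\newblock Global Jacobian and $\Gamma$-convergence in a two-dimensional Ginzburg--Landau model for boundary vortices.
\newblock {\em J. Funct. Anal.}, 280:108928, 2021.

\bibitem[IO11]{IO}
Radu Ignat and Felix Otto.
\newblock A compactness result for Landau state in thin-film micromagnetics.
\newblock {\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 28:247--282, 2011.

\bibitem[Jer99]{Jer}
Robert L. Jerrard.
\newblock Lower bounds for generalized Ginzburg--Landau functionals.
\newblock {\em SIAM J. Math. Anal.}, 30:721--746, 1999.

\bibitem[JS02]{JS}
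Robert L. Jerrard and Halil Mete Soner.
\newblock The Jacobian and the Ginzburg--Landau energy.
\newblock {\em Calc. Var. Partial Differential Equations}, 14:151--191, 2002.

\bibitem[Kur06]{Kur}
Matthias Kurzke.
\newblock Boundary vortices in thin magnetic films.
\newblock {\em Calc. Var. Partial Differential Equations}, 26:1--28, 2006.

\bibitem[Mos03]{Mos}
Roger Moser.
\newblock Ginzburg--Landau vortices for thin ferromagnetic films.
\newblock {\em Appl. Math. Res. Express}, 2003(1):1--32, 2003.

\bibitem[Pom92]{Pom}
Christian Pommerenke.
\newblock {\em Boundary Behaviour of Conformal Maps}.
\newblock Springer, 1992.

\bibitem[San98]{San}
Etienne Sandier.
\newblock Lower bounds for the energy of unit vector fields and applications.
\newblock {\em J. Funct. Anal.}, 152:379--403, 1998.

\bibitem[Str94]{Str}
Michael Struwe.
\newblock On the asymptotic behavior of minimizers of the Ginzburg--Landau model in 2 dimensions.
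\newblock {\em Differential Integral Equations}, 7:1613--1624, 1994.

\bibitem[VL83]{VL}
G. E. Volovik and O. D. Lavrentovich.
\newblock Topological dynamics of defects: boojums in nematic drops.
\newblock {\em Zh. Eksp. Teor. Fiz.}, 85:1997--2010, 1983.

\end{thebibliography}

\end{document}
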